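\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\mathbb{K}}
\newcommand\U{\mathcal{U}}
\newcommand\norm[1]{\Vert #1 \Vert}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}

\begin{document}

\title{On the Banach spaces which carry an\\ $(m,p)$-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bounded operator $T$ on a Banach space $X$ is an $(m,p)$-isometry if
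$\norm{T^nx}^p$ is a polynomial in $n$ of degree less than $m$, for every
$x\in X$. We show that the parameter $p$ is governed by the geometry of $X$. If
$1\le p<2$, or if $m=2$, then $T$ is an isometry or $X$ contains $\ell_p$; this
fails for all other pairs with $m\geq 2$. For $1<p<2$, a Banach space has an
equivalent norm admitting an invertible, non-isometric $(m,p)$-isometry if, and
only if, it contains a complemented copy of $\ell_p$. For $p=2$, either $T$ is
isometric on an invariant subspace of finite codimension or $X$ contains
$\ell_1$ or $\ell_2$. For $p>2$ we prove an asymptotic form of this alternative.
\end{abstract}

{\bf Keywords:}\ Banach space, $m$-isometry, $(m,p)$-isometry, complemented
subspace, ultrapower

\section{Introduction}

Let $X$ be a Banach space over $\K\in\{\R,\mathbb C\}$ and let $B(X)$ be the
algebra of bounded linear operators on $X$. We write $\N=\{0,1,2,\dots\}$ and
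$\N^+=\N\setminus\{0\}$. Given $m\in\N^+$ and $p\in[1,\infty)$, one says that
$T\in B(X)$ is an \emph{$(m,p)$-isometry} if
\begin{align}\label{def}
 \sum_{k=0}^m(-1)^k\binom mk\norm{T^kx}^p=0,\quad\forall x\in X.
\end{align}
It is \emph{strict} if it is not an $(m-1,p)$-isometry. On Hilbert space, with
$p=2$, these are the $m$-isometries of Agler \cite{ag}, Richter \cite{ri} and
Agler and Stankus \cite{agst}. They were carried over to Banach spaces by Sid
Ahmed \cite{sa} and Botelho \cite{bo} for $p=2$, and by Bayart \cite{ba} for
general $p$. Hoffmann, Mackey and \'O Searc\'oid \cite{hmo} then described the
set of pairs $(m,p)$ which belong to a given operator. In particular, a strict
$(m,p)$-isometry is a strict $(k(m-1)+1,kp)$-isometry for every $k\in\N^+$
\cite[Corollary 4.6]{hmo}.

Our subject is the connection between $p$ and the space. Two well-known examples
will serve as a guide.

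\begin{Example}\label{shift}
Let $\pi$ be a polynomial of degree $m-1\geq1$ which is strictly positive on
$\N$. The sequences $x=(x_k)_{k\in\N}$ with
$\norm x^p:=\sum_k\pi(k)|x_k|^p<\infty$ form an isometric copy of $\ell_p$, on
which the right shift is a strict $(m,p)$-isometry. If $m$ is odd, we may replace
$\N$ by $\Z$ and take $\pi(k)=1+k^{m-1}$. The shift is then invertible.
\end{Example}

\begin{Example}\label{jordan}
The matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is an
invertible strict $(3,2)$-isometry on two-dimensional Hilbert space.
\end{Example}

In Example \ref{shift} the exponent is built into the norm, and one may ask
whether this is the only way in which it can arise. Does the existence of a
non-isometric $(m,p)$-isometry force $X$ to contain $\ell_p$? Which Banach spaces
carry such an operator at all? The published results in this direction which are
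known to us treat special operators or special spaces. The closest are those of
Botelho \cite{bo}, on function and sequence spaces, and of Gu \cite{gu}, who
determined the weighted shifts on $\ell_p$ which are $(m,q)$-isometries. Here
both $X$ and $T$ are arbitrary.

In the first part of the paper we answer the first question completely. The
answer is yes precisely when $p<2$ or $m=2$, and then every unbounded orbit has a
subsequence which spans $\ell_p$ (Theorem \ref{contains} and Remark \ref{sharp}).
Our main result answers the second question, up to renorming, for invertible
operators and $1<p<2$: \emph{the spaces which occur are exactly those containing
a complemented copy of $\ell_p$} (Theorem \ref{complemented} and Corollary
\ref{iff}).

In the later parts we turn to $p\geq2$. Here Example \ref{jordan} obliges us to
set aside the operators which are isometric on an invariant subspace of finite
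codimension. We show that any other $(m,2)$-isometry forces $X$ to contain
$\ell_1$ or $\ell_2$ (Theorem \ref{two}). For $p>2$ we find $\ell_r$ in the
asymptotic structure of $X$, for one of finitely many exponents $r$ determined by
$m$ and $p$ (Theorem \ref{large}). We have not been able to decide whether
$\ell_r$ must embed in $X$ when $p>2$, or whether Theorem \ref{complemented}
holds for $p=1$.

These results are akin to Deville's theorem \cite{de}, by which very smooth
spaces contain $c_0$ or $\ell_{2k}$, although we assume no smoothness. The
approximate $\ell_p$-additivity that we obtain along orbits resembles the
property $(m_p)$ of Kalton and Werner \cite{kw}.

\section{Preliminaries}

Throughout, $T\in B(X)$ is an $(m,p)$-isometry. We recall some facts from
\cite{ba} and \cite[Sections 2 and 3]{hmo}. The operator $T$ is bounded below.
For each $x\in X$ there is a unique polynomial $q_x$, of degree less than $m$,
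with
\[
 q_x(n)=\norm{T^nx}^p,\quad\forall n\in\N.
\]
If $T$ is invertible, this holds for all $n\in\Z$. By Lagrange interpolation, the
coefficients of a polynomial of degree less than $m$ are fixed linear
combinations of its values at $0,\dots,m-1$; we use this without further comment.
In particular, the coefficients of $q_x$ are continuous in $x$ and are
$O(\norm x^p)$.

\begin{Notation}
For $d\in\N$ put
\[
 X_d:=\{x\in X\mid\deg q_x\le d\}=\{x\in X\mid\norm{T^nx}=O(n^{d/p})\}.
\]
These are closed invariant subspaces and $X_{m-1}=X$. The space $X_0$ is the
largest invariant subspace on which $T$ is isometric. When $d\geq1$ has been
fixed, we write
\[
 \alpha:=d/p\qquad\text{and}\qquad
 |x|:=\lim_{n\to\infty}n^{-\alpha}\norm{T^nx}\quad(x\in X_d).
\]
This is a continuous seminorm on $X_d$ with kernel $X_{d-1}$, and $|Tx|=|x|$.
\end{Notation}

If $X=X_d$ and $T$ is invertible, the bound on the coefficients gives
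\begin{align}\label{inverse growth}
 \norm{T^{-n}}=O(n^\alpha).
\end{align}

For an ultrafilter $\U$, let $X_\U$ be the ultrapower of $X$ (see \cite{he}). It
contains $X$ as the classes of constant families. The operator $T$ acts
coordinatewise on $X_\U$, where it again satisfies \eqref{def}. Until the end of
Section \ref{sec two}, $\U$ is a fixed free ultrafilter on $\N^+$.

\begin{Definition}
Let $N\in\N^+$. A vector $y\in X$ is \emph{$N$-old} if $y=T^Nw$ for some $w$ with
$\big|\norm{T^sw}-\norm y\big|\le1/N$ for $s=0,\dots,N$. We denote by $V_N$ the
set of $N$-old vectors of norm at most $2$. A bounded sequence $(y_i)$ is
\emph{old} if, for each $N$, all but finitely many $y_i$ are $N$-old. The set of
classes of old sequences in $X_\U$ is denoted by $Z$.
\end{Definition}

The sets $V_N$ decrease and contain $0$. The sequence $(T^nx/\norm{T^nx})$ is old
for every $x\neq0$, and so is $(n^{-\alpha}T^nx)$ for every $x\in X_d$.

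\begin{Lemma}\label{old}
If $(y_i)$ and $(y_i')$ are old and $(a_i)$ is a bounded sequence of scalars,
then $(a_iy_i+y_i')$ is old. The set $Z$ is a linear subspace of $X_\U$, which
$T$ maps isometrically onto itself.
\end{Lemma}
\begin{proof}
We claim that a bounded sequence $(y_i)$ is old if there is a constant $C$ with
the following property: for each $L$ and all large $i$, we have $y_i=T^Lw$ with
$\norm{T^sw}\le C$ for $0\le s\le L$. Indeed, for $L\geq m$, interpolation at the
points $k\lfloor L/m\rfloor$, $0\le k<m$, gives $|q_w'|\le C'/L$ on $[0,L]$,
where $C'$ depends only on $C$, $m$ and $p$. So $q_w$ varies by at most $C'N/L$
on $[L-N,L]$. If $L$ is large compared with $N$, this makes $y_i$ $N$-old.

Conversely, old sequences have this property. It is preserved by the stated
linear combinations, by $T$, and by taking preimages under $T$, which exist for
large $i$. Taking preimages does not change the norm of the class, by the
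definition of an old sequence.
\end{proof}

Our subsequences will be chosen by the following gliding hump argument.

\begin{Lemma}\label{select}
Let $(u_n)$ be a sequence in $X$ and let $W_1\supseteq W_2\supseteq\cdots$ be sets
of vectors of norm at most $2$, each containing $0$. Assume that
\begin{itemize}
 \item[$(*)$] for each $N$ there is an $M$ such that $au_n+y\in W_N$ whenever
 $n\geq M$, $|a|\le1$, $y\in W_M$ and $\norm{au_n+y}\le2$.
\end{itemize}
Let $D(n,M)$ be real numbers, non-increasing in $M$, with
$\limsup_n\lim_MD(n,M)\le0$. Let $\varepsilon_k>0$ and $\sum_k\varepsilon_k\le1$.
\begin{enumerate}[(i)]
 \item There are $n_1<n_2<\cdots$ and $N_1,N_2,\ldots$ such that
 $D(n_k,N_{k+1})<\varepsilon_k$, and such that $au_{n_k}+y\in W_{N_k}$ whenever
 $|a|\le1$, $y\in W_{N_{k+1}}$ and $\norm{au_{n_k}+y}\le2$.
 \item Suppose also that $\big|\norm{au_n+y}^p-|a|^p-\norm y^p\big|\le D(n,M)$
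 for $|a|\le1$ and $y\in W_M$. If $(a_k)$ is finitely supported and
 $\sum_k|a_k|^p\le1$, then the tails $y_k:=\sum_{l\geq k}a_lu_{n_l}$ satisfy
 \[
  y_k\in W_{N_k}\qquad\text{and}\qquad
  \Big|\norm{y_k}^p-\sum_{l\geq k}|a_l|^p\Big|\le\sum_{l\geq k}\varepsilon_l .
 \]
\end{enumerate}
Condition $(*)$ holds if $W_N=V_N$ for all $N$ and $(u_n)$ is old.
\end{Lemma}
\begin{proof}
Put $N_1=1$. Given $N_k$, take $M$ from $(*)$. Choose $n_k\geq M$, larger than
its predecessor, with $\lim_{L}D(n_k,L)<\varepsilon_k$, and then $N_{k+1}\geq M$
with $D(n_k,N_{k+1})<\varepsilon_k$. This proves (i).

Part (ii) follows by downward induction, starting from a tail which is zero. If
it holds for $k+1$, then the norm estimate holds for $k$. Hence $\norm{y_k}\le2$
and so $y_k\in W_{N_k}$.

If $(*)$ failed for the sets $V_N$, there would be an $N$ and vectors
$a_Mu_{n_M}+y_M$, with $n_M\geq M$, $|a_M|\le1$ and $y_M\in V_M$, none of which is
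$N$-old. This contradicts Lemma \ref{old}.
\end{proof}

\section{$(m,p)$-isometries and $\ell_p$}

The aim of this section is the following result.

\begin{Theorem}\label{contains}
Let $T\in B(X)$ be an $(m,p)$-isometry, where $p<2$ or $m=2$. Let
$x\in X\setminus X_0$ and $0<\varepsilon<1$. Then $(T^nx/\norm{T^nx})$ has a
subsequence $(v_k)$ such that
\[
 (1-\varepsilon)\sum_k|a_k|^p\le\Big\Vert\sum_ka_kv_k\Big\Vert^p
 \le(1+\varepsilon)\sum_k|a_k|^p,\quad\forall(a_k)\in\ell_p .
\]
In particular, $T$ is an isometry or $X$ contains $\ell_p$.
\end{Theorem}

It rests on an exact identity, which comes from combining \eqref{def} with the
convexity of the norm. Example \ref{jordan} shows that the identity fails for
$(m,p)=(3,2)$.

\begin{Proposition}\label{identity}
Suppose that $p<2$ or $m=2$. Then, for all $z\in X$, $y\in X_0$ and $n\in\N$,
\[
 \norm{T^n(z+y)}^p-\norm{T^nz}^p=\norm{z+y}^p-\norm z^p .
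\]
\end{Proposition}
\begin{proof}
The left-hand side is a polynomial in $n$ whose modulus is at most
$p\norm y(\norm{T^nz}+\norm y)^{p-1}$. If $m=2$, this is $O(n^{1-1/p})$, so the
polynomial is constant.

Now let $p<2$. Suppose that the largest degree $j$ of the polynomials
$q_{z+\lambda y}-q_z$, $\lambda\in\R$, is at least $1$. Their $j$th coefficient
is
\[
 \gamma(\lambda)=\lim_{n\to\infty}n^{-j}
 \big(\norm{T^n(z+\lambda y)}^p-\norm{T^nz}^p\big).
\]
This is a convex function of $\lambda$, and $\gamma(0)=0$. Since $q_{\lambda y}$
is constant, $\gamma(\lambda)$ is also the $j$th coefficient of
$q_{z+\lambda y}-q_{\lambda y}-q_z$. The values of this polynomial at
$0,\dots,m-1$ are $O(|\lambda|^{p-1})$ as $|\lambda|\to\infty$. Hence
$\gamma(\lambda)=o(|\lambda|)$. A convex function on $\R$ with this property is
constant. So $\gamma=0$, contrary to the choice of $j$.
\end{proof}

We apply this to the mixed difference
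\[
 \Delta(z;u,y):=\norm{z+u+y}^p-\norm{z+u}^p-\norm{z+y}^p+\norm z^p .
\]
For $y\in X_0$, two applications of Proposition \ref{identity} give
\begin{align}\label{invariance}
 \Delta(T^nz;T^nu,T^ny)=\Delta(z;u,y),\quad\forall z,u\in X,\ n\in\N.
\end{align}

\begin{Lemma}\label{mixed}
Suppose that $p<2$ or $m=2$. Let $x\in X\setminus X_0$ and
$u_n:=T^nx/\norm{T^nx}$. For $A\subseteq X$ put
\[
 D_A(n,M):=\sup\{|\Delta(z;au_n,y)|\mid z\in A,\ |a|\le1,\ y\in V_M\}.
\]
Then $\lim_n\lim_MD_A(n,M)=0$ in each of the following cases:
\begin{enumerate}[(i)]
 \item $A=\{0\}$;
 \item $A$ is the closed unit ball, $p<2$, $T$ is invertible and $X=X_d$, where
 $d=\deg q_x$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix $n$. For each $M$ choose $z_M$, $a_M$ and $y_M$ at which the supremum is
attained to within $1/M$. Let $z,y\in X_\U$ be their classes and let
$a=\lim_\U a_M$. Then $y\in Z$, $\norm y\le2$ and
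$\lim_MD_A(n,M)=|\Delta(z;au_n,y)|$.

Write $z=T^nz'$, $au_n=T^nu'$ and $y=T^ny'$. Here $y'\in Z$ and $\norm{y'}\le2$
by Lemma \ref{old}, while $\norm{u'}\le\tau_n:=\norm x/\norm{T^nx}$. By
\eqref{invariance}, applied in $X_\U$,
\[
 |\Delta(z;au_n,y)|=|\Delta(z';u',y')|\le2p\,\tau_n(\norm{z'}+2+\tau_n)^{p-1}.
\]
In case (i), $z'=0$ and $\tau_n\to0$. In case (ii), $\tau_n=O(n^{-\alpha})$ and
$\norm{z'}=O(n^\alpha)$ by \eqref{inverse growth}. The right-hand side is then
$O(n^{\alpha(p-2)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contains}]
By Lemma \ref{mixed}(i), we may apply Lemma \ref{select}(ii) with $W_N=V_N$,
$D=D_{\{0\}}$ and $\sum_k\varepsilon_k\le\varepsilon$. Put $v_k=u_{n_k}$. The
inequalities follow by homogeneity and density.
\end{proof}

\begin{Remark}\label{sharp}
The range of parameters cannot be enlarged. Let $p\geq2$ and $m\geq3$. Example
\ref{shift} gives a strict $(2,p/2)$-isometry on $\ell_{p/2}$. It is a
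$(3,p)$-isometry and hence an $(m,p)$-isometry, but $\ell_{p/2}$ does not contain
$\ell_p$.
\end{Remark}

As an application, we settle the existence of strict $(2,p)$-isometries on
separable spaces of continuous functions.

\begin{Corollary}\label{CK}
Let $K$ be a compact metric space and $p\in[1,\infty)$. There is a strict
$(2,p)$-isometry on $(C(K),\norm{\cdot}_\infty)$ if, and only if, $K$ is
uncountable.
\end{Corollary}
\begin{proof}
If $K$ is countable, every infinite-dimensional closed subspace of $C(K)$
contains $c_0$ \cite{ps}. So $C(K)$ does not contain $\ell_p$, and Theorem
\ref{contains} applies.

For the converse we adapt the Banach--Mazur embedding. Choose a Cantor set
$E\subseteq K$ and a point $t_0\in K\setminus E$. Let $B$ be the dual unit ball
for the norm $(\norm f_\infty^p+|f(t_0)|^p)^{1/p}$. In the weak$^*$ topology, $B$
is compact and metrizable, and it contains the evaluation $\delta_{t_0}$. So
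there is a continuous surjection $\gamma:E\cup\{t_0\}\to B$ with
$\gamma(t_0)=\delta_{t_0}$. As $B$ is convex, Dugundji's theorem \cite{du}
extends $\gamma$ to a continuous map $K\to B$. Put $(Tf)(t):=\gamma(t)(f)$. Then
$(Tf)(t_0)=f(t_0)$ and $\norm{Tf}_\infty^p=\norm f_\infty^p+|f(t_0)|^p$. Hence
$\norm{T^nf}_\infty^p=\norm f_\infty^p+n|f(t_0)|^p$.
\end{proof}

\section{Invertible $(m,p)$-isometries}

For invertible $T$, Lemma \ref{mixed}(ii) controls the norm not only on the span
of the $v_k$, but also on its translates by arbitrary vectors of the unit ball.
We use this to construct a projection.

\begin{Theorem}\label{complemented}
Let $1<p<2$ and let $T\in B(X)$ be an invertible $(m,p)$-isometry which is not an
isometry. Then, for each $\lambda>1$, there is a projection on $X$ of norm at
most $\lambda$ whose range is $\lambda$-isomorphic to $\ell_p$.
\end{Theorem}
\begin{proof}
Choose $x$ with $\deg q_x$ as large as possible. Fix $\delta=\delta_1\in(0,1/4)$
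and choose $\delta_k>0$ successively, so that
\begin{align}\label{deltas}
 \delta_{k+1}\le\delta_k/2\qquad\text{and}\qquad
 2(3\delta_{k+1})^{(p-1)/p}\le\delta_k .
\end{align}
Apply Lemma \ref{select} with $W_N=V_N$, $\varepsilon_k=\delta_{k+1}$ and the
function $D_A$ of Lemma \ref{mixed}(ii). Put $v_k=u_{n_k}$ and choose
$\psi_k\in X^*$ with $\norm{\psi_k}=\psi_k(v_k)=1$. For a scalar $a$ write
$a^*:=|a|^{p-2}\bar a$, with $0^*:=0$.

Let $(a_k)$ be finitely supported with $\sum_k|a_k|^p=1$, and put
\[
 y_k:=\sum_{l\geq k}a_lv_l,\qquad G_k:=\sum_{l\geq k}a_l^*\psi_l .
\]
By Lemma \ref{select} we have $\big|\norm{y_1}^p-1\big|\le\delta$ and
\begin{align}\label{four terms}
 |\Delta(z;a_kv_k,y_{k+1})|<\delta_{k+1}\qquad(\norm z\le1).
\end{align}
We claim that
\begin{align}\label{subgradient}
 \norm{y_k+z}^p\geq\norm{y_k}^p+p\re G_k(z)-\delta_k\qquad(\norm z\le1).
\end{align}
This is trivial for large $k$, since then $y_k=0$ and $G_k=0$. Assume it for
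$k+1$. We have
\[
 \norm{a_kv_k+z}^p\geq|a_k+\psi_k(z)|^p\geq|a_k|^p+p\re\big(a_k^*\psi_k(z)\big).
\]
Adding these two inequalities, and using \eqref{four terms} at $z$ and at $0$, we
get
\[
 \norm{y_k+z}^p\geq\norm{y_k}^p+p\re G_k(z)-\norm z^p-3\delta_{k+1}
 \qquad(\norm z\le1).
\]
Apply this to $tz$, where $t:=(3\delta_{k+1})^{1/p}\le1$. By convexity,
\[
 \norm{y_k+z}^p-\norm{y_k}^p\geq\frac{\norm{y_k+tz}^p-\norm{y_k}^p}{t}
 \geq p\re G_k(z)-2t^{p-1}.
\]
In view of \eqref{deltas}, this proves the claim.

Now use \eqref{subgradient} with $k=1$, first for arbitrary $z$ of norm
$\sqrt\delta$ and then for $z=-\sqrt\delta\,y_1$. This gives
\begin{align*}
 \norm{G_1}&\le(\norm{y_1}+\sqrt\delta)^{p-1}+\sqrt\delta,\\
 \re G_1(y_1)&\geq(1-\sqrt\delta)^{p-1}\norm{y_1}^p-\sqrt\delta .
\end{align*}
Given $\varepsilon\in(0,1)$, we can therefore choose $\delta$ so small that
\begin{align}\label{three}
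 \norm{y_1}\le1+\varepsilon,\qquad\norm{G_1}\le1+\varepsilon,\qquad
 \re G_1(y_1)\geq1-\varepsilon
\end{align}
for all $(a_k)$ as above.

The sequences $(a_k^*)$ run through all finitely supported unit vectors of the
dual of $\ell_p$. By the first two inequalities in \eqref{three}, the formulae
\[
 J(a_k):=\sum_ka_kv_k,\qquad Sz:=(\psi_k(z))_k
\]
define operators $J:\ell_p\to X$ and $S:X\to\ell_p$ of norm at most
$1+\varepsilon$. By the third, both $SJ$ and its adjoint are bounded below by
$1-\varepsilon$. So $SJ$ is invertible, and $J(SJ)^{-1}S$ is a projection onto
$J(\ell_p)$. Its norm, and the Banach--Mazur distance from $J(\ell_p)$ to
$\ell_p$, are at most $(1+\varepsilon)^2/(1-\varepsilon)$.
\end{proof}

\begin{Corollary}\label{iff}
Let $1<p<2$. For a Banach space $X$ the following are equivalent.
\begin{enumerate}[(i)]
 \item For some $m$, there is an equivalent norm on $X$ which admits an
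 invertible, non-isometric $(m,p)$-isometry.
 \item For every odd $m\geq3$, there is an equivalent norm on $X$ which admits an
 invertible strict $(m,p)$-isometry.
 \item $X$ has a complemented subspace isomorphic to $\ell_p$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{complemented}. If
(iii) holds, then $X$ is isomorphic to an $\ell_p$-sum $Y\oplus_p\ell_p$. On this
space take the direct sum of the identity and the invertible shift of Example
\ref{shift}.
\end{proof}

Even values of $m$ cannot occur in (ii), since an invertible $(m,p)$-isometry
with $m$ even is an $(m-1,p)$-isometry \cite{ba}.

\begin{Remark}
A space with the Dunford--Pettis property has no infinite-dimensional reflexive
complemented subspace (see \cite{ak}). So, for $1<p<2$, every invertible
$(m,p)$-isometry on a $C(K)$-space is an isometry, whichever equivalent norm is
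used. Together with Corollary \ref{CK}, this shows that Theorem
\ref{complemented} is false without invertibility.
\end{Remark}

\section{$(m,2)$-isometric operators}\label{sec two}

We now consider the exponent of \cite{bo} and \cite{sa}.

\begin{Theorem}\label{two}
Let $T\in B(X)$ be an $(m,2)$-isometry. Then $X_0$ has finite codimension in $X$,
or $X$ contains $\ell_1$, or $X$ contains $\ell_2$.
\end{Theorem}

Example \ref{jordan}, Remark \ref{sharp} and Example \ref{shift} show that each
of the three possibilities can occur without the other two.

Suppose that $X_0$ has infinite codimension. Then $X_d/X_{d-1}$ is
infinite-dimensional for some $d\geq1$. We pass to the closed invariant subspace
generated by a sequence in $X_d$ which is linearly independent modulo $X_{d-1}$.
For the rest of this section we may thus assume that $X=X_d$ is separable and
that $X/X_{d-1}$ is infinite-dimensional. We have $\alpha=d/2$.

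Proposition \ref{identity} now fails, and we need two lemmas on the resulting
error. For vectors in $X_\U$ put
\[
 I(u,y):=\norm{u+y}^2-\norm u^2-\norm y^2,\qquad
 \Gamma_n(x,y):=I(n^{-\alpha}T^nx,T^ny).
\]
Note that $|I(u,y)|\le2\norm u\norm y$.

\begin{Lemma}\label{Gamma}
The limit $\Gamma(x,y):=\lim_n\Gamma_n(x,y)$ exists for $x\in X$ and $y\in Z$. It
is continuous in $x$ and sublinear in $y$, and
\[
 |\Gamma(x,y)|\le2|x|\norm y,\qquad\Gamma(Tx,Ty)=\Gamma(x,y),\qquad
 \Gamma(ax,y)=\Gamma(x,\bar ay)\quad(a\in\K).
\]
For each $R>0$ there is a null sequence $(\eta_n(R))$ such that, if
$\norm x,\norm y\le R$, then $|\Gamma_n(x,y)-\Gamma(x,y)|\le\eta_n(R)$ and
\begin{align}\label{I Gamma}
 |I(n^{-\alpha}T^nx,y)-\Gamma(T^nx,y)|\le\eta_n(R).
\end{align}
\end{Lemma}
\begin{proof}
Let $\norm x,\norm y\le R$, and let $C$ stand for constants depending only on $T$
and $R$. For $t>0$ and $s\in\N$ put
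\[
 h_t(s):=t^{-1}I(tT^sx,T^sy)=t^{-1}\big(q_{tx+y}(s)-q_{tx}(s)-\norm y^2\big).
\]
This is a polynomial in $s$ with $|h_t(s)|\le2\norm{T^sx}\norm y$. So its degree
is at most $\alpha$ and its coefficients are bounded by $C$, uniformly in $t$.
Since $2\alpha$ is an integer, $g_t:=\lim_ss^{-\alpha}h_t(s)$ satisfies
\begin{align}\label{gt}
 |s^{-\alpha}h_t(s)-g_t|\le Cs^{-1/2}\quad(s\geq1),\qquad|g_t|\le2|x|\norm y.
\end{align}
The function $G(y):=\lim_ss^{-\alpha}(\norm{T^s(x+y)}^2-\norm{T^sx}^2)$ is convex
on $Z$ and vanishes at $0$, and $g_t=tG(y/t)$. As $t\downarrow0$, the numbers
$g_t$ therefore increase to a limit which is convex and positively homogeneous in
$y$. We call this limit $\Gamma(x,y)$. It is positively homogeneous in $x$ as
well. It does not change if we apply $T$, or a unimodular scalar, to both
variables. This gives the three displayed properties.

The function $t\mapsto q_{tx+y}(s)$ is convex, so $h_t(s)+tq_x(s)$ is
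non-decreasing in $t$. Thus $h_{t'}(s)\le h_t(s)+tq_x(s)$ for $0<t'<t$. Divide by
$s^\alpha$, use \eqref{gt} and let $t'\to0$. We obtain
\[
 0\le\Gamma(x,y)-g_t\le C(s^{-1/2}+ts^\alpha),\quad\forall s\in\N^+.
\]
Take $t=n^{-\alpha}$ and $s=\lceil\sqrt n\,\rceil$. Since
$\Gamma_n(x,y)=n^{-\alpha}h_t(n)$, this and \eqref{gt} show that
$\Gamma_n\to\Gamma$, uniformly for $\norm x,\norm y\le R$. Continuity in $x$
follows. Finally, \eqref{I Gamma} is the estimate for $\Gamma_n-\Gamma$ at
$(x,T^{-n}y)$.
\end{proof}

We use Rosenthal's theorem \cite{ro}, extended to complex scalars by Dor
\cite{do}: in a Banach space which does not contain $\ell_1$, every bounded
sequence has a weakly Cauchy subsequence.

\begin{Lemma}\label{no l1}
If $X$ does not contain $\ell_1$, then
\[
 \lim_{n\to\infty}\big(\Gamma(T^nx,y)+\Gamma(T^nx,-y)\big)=0,\quad
 \forall x\in X,\ y\in Z.
\]
\end{Lemma}
\begin{proof}
The terms are non-negative by sublinearity. Suppose that they do not tend to $0$.
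We may assume that $|x|=\norm y=1$. Put $u_n:=n^{-\alpha}T^nx$. There are an
infinite set $L\subseteq\N^+$ and numbers $A_+,A_-$, with
$\kappa:=A_++A_-\in(0,4]$, such that $(u_n)_{n\in L}$ is weakly Cauchy and
\begin{align}\label{A}
 \norm{u_n}\le2,\qquad\Gamma(\pm T^nx,y)\geq A_\pm-\kappa/4\qquad(n\in L).
\end{align}
Let $D(n,M)$ be the supremum, over $a\in[-1,1]$ and $w\in V_M$, of
\[
 \Gamma(aT^nx,y)-2|a|\norm w-I(au_n,y+w).
\]
Represent $y$ by an old sequence $(y_i)$, and put
$\eta=\eta_n(\norm x+2+\sup_i\norm{y_i})$. We show that
$\lim_MD(n,M)\le3\eta$.

Choose $a_M$ and $w_M$ at which the supremum is attained to within $1/M$. Then
choose $i_M$ such that $y_{i_M}$ is $M$-old, and such that replacing $y$ by
$y_{i_M}$ changes $I(a_Mu_n,y+w_M)$ and $I(a_Mu_n,y)$ by less than $1/M$. Let
$a=\lim_\U a_M$ and let $w,y'\in Z$ be the classes of $(w_M)$ and $(y_{i_M})$.
Then $I(au_n,y')=I(au_n,y)$. Sublinearity and three applications of
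\eqref{I Gamma} give
\begin{align*}
 \lim_\U I(a_Mu_n,y+w_M)=I(au_n,y'+w)
 &\geq\Gamma(aT^nx,y')-2|a|\norm w-\eta\\
 &\geq\Gamma(aT^nx,y)-2|a|\norm w-3\eta,
\end{align*}
as required.

Put $\rho=\kappa/64$. Apply Lemma \ref{select}(i) to $(u_n)_{n\in L}$, with
$W_N=V_N$ and $\sum_k\varepsilon_k\le\rho\kappa/8$. Let $v$ be any convex
combination of the vectors $u_{n_{2k-1}}-u_{n_{2k}}$ and write
$\rho v=\sum_ka_ku_{n_k}$, so that $\sum_k|a_k|=2\rho$. The tails
$w_k=\sum_{l\geq k}a_lu_{n_l}$ have norm at most $4\rho\le2$. By downward
induction, $w_k\in V_{N_k}$. Hence
\begin{align*}
 \norm{y+w_k}^2-\norm{y+w_{k+1}}^2&\geq I(a_ku_{n_k},y+w_{k+1})\\
 &\geq\Gamma(a_kT^{n_k}x,y)-8\rho|a_k|-\varepsilon_k .
\end{align*}
Summing over $k$ and using \eqref{A}, we find
\[
 \norm{y+\rho v}^2\geq1+\rho\kappa/2-16\rho^2-\rho\kappa/8=1+\rho\kappa/8 .
\]
So the vectors $v$ are bounded away from $0$. But $(u_{n_{2k-1}}-u_{n_{2k}})$ is
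weakly null, and this contradicts Mazur's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Assume that $X$ does not contain $\ell_1$. By Lemma \ref{Gamma}, the set
\[
 Z_0:=\{y\in Z\mid\Gamma(x,y)=0,\ \forall x\in X\}
\]
is closed under scalar multiplication. If $y,y'\in Z_0$, then both numbers
$\Gamma(x,\pm(y+y'))$ are at most $0$, while their sum is at least $0$. So $Z_0$
is a linear subspace.

Let $(x_j)$ be dense in the unit ball of $X$ and put
\[
 W_N:=\{y\in V_N\mid|\Gamma_n(x_j,y)|\le\eta_n(2)+1/N\ \text{ for all }j,n\le N\}.
\]
These sets decrease and contain $0$. Lemma \ref{Gamma} shows:
\begin{itemize}
 \item[$(\dagger)$] an old sequence $(y_i)$ with $\norm{y_i}\le2$ has its class in
 $Z_0$ if, and only if, $\{i\mid y_i\in W_N\}\in\U$ for every $N$.
\end{itemize}
We claim that for each $N$ there is a unit vector $u_N\in W_N$ with
\begin{align}\label{uN}
 |I(au_N,y)|\le1/N\qquad(|a|\le1,\ y\in Z_0,\ \norm y\le2).
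\end{align}

Take a subspace $E\subseteq X$ of dimension $N+1$ on which $|\cdot|$ is a norm.
For $e\in E$ let $\hat e\in Z$ be the class of $(i^{-\alpha}T^ie)_i$, so that
$\norm{\hat e}=|e|$. The functions
\[
 e\mapsto\Gamma(x_j,T^{-h}\hat e)+\Gamma(x_j,-T^{-h}\hat e)
\]
are uniformly Lipschitz on $E$. By Lemma \ref{no l1} they tend to $0$ pointwise
as $h\to\infty$. We can therefore fix $h$ such that they are at most $1/(2N)$
whenever $j\le N$ and $|e|=1$.

By the Hahn--Banach theorem there are real-linear functionals
$f_j\le\Gamma(x_j,\cdot)$ on $Z$. Choose $e\in E$ with $|e|=1$ such that
$w:=T^{-h}\hat e$ is annihilated by $f_1,\dots,f_N$. Then
$\Gamma(x_j,\pm w)\geq0$, so that $0\le\Gamma(x_j,w)\le1/(2N)$ for $j\le N$. Now
$w$ is the class of the old sequence $w_i:=T^{i-h}e/\norm{T^{i-h}e}$, $i>h$. Hence
$w_i\in W_N$ for infinitely many $i$. Moreover, $w_i=n^{-\alpha}T^n(\lambda_ie)$,
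where $n=i-h$ and $\lambda_i\to1$. By \eqref{I Gamma}, the vector $w_i$ satisfies
\eqref{uN} for all large $i$. This proves the claim.

It remains to apply Lemma \ref{select} to $(u_n)$ and $(W_N)$. If $n_M\geq M$,
$|a_M|\le1$ and $y_M\in W_M$, then $(u_{n_M})$ and $(y_M)$ are old, with classes
in $Z_0$. The same is therefore true of $(a_Mu_{n_M}+y_M)$. If these vectors have
norm at most $2$, then each $W_N$ contains one of them, by $(\dagger)$. So $(*)$
holds. Finally, put
\[
 D(n,M):=\sup\{|I(au_n,y)|\mid|a|\le1,\ y\in W_M\}.
\]
Passing to the classes of vectors which nearly attain these suprema, we get
$\lim_MD(n,M)\le1/n$ from $(\dagger)$ and \eqref{uN}. By Lemma \ref{select}(ii),
with $\sum_k\varepsilon_k<1$, a subsequence of $(u_n)$ is equivalent to the unit
vector basis of $\ell_2$.
\end{proof}

The next statement, which combines Theorems \ref{contains} and \ref{two}, applies
for instance to $c_0$, to Tsirelson's space \cite{ts} and to every hereditarily
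indecomposable space \cite{gm}, under any equivalent norm.

\begin{Corollary}
Suppose that $X$ contains no $\ell_r$ with $1\le r<\infty$, and let $T\in B(X)$
be an $(m,p)$-isometry. If $p<2$ or $m=2$, then $T$ is an isometry. If $p=2$,
then $T$ is isometric on a closed invariant subspace of finite codimension.
\end{Corollary}

\section{$(m,p)$-isometries with $p>2$}

In the remaining range, our conclusion concerns the asymptotic structure of $X$,
in the sense of Maurey, Milman and Tomczak-Jaegermann \cite{mmt}.

\begin{Definition}
We say that $\ell_r$ is \emph{asymptotically finitely representable} in $X$ if
there is a constant $C$ such that, for each $K\in\N^+$, the second player has a
winning strategy in the following game. For $k=1,\dots,K$, the first player names
a closed subspace of finite codimension in $X$, and the second chooses a vector
$w_k$ in it. The second player wins if
\[
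 C^{-1}\norm a_r\le\Big\Vert\sum_{k=1}^Ka_kw_k\Big\Vert\le C\norm a_r,
 \quad\forall a\in\K^K.
\]
\end{Definition}

\begin{Theorem}\label{large}
Let $T\in B(X)$ be an $(m,p)$-isometry with $p>2$, and suppose that $X_0$ has
infinite codimension. Then there are integers $1\le j\le d\le m-1$ such that
$\ell_r$ is asymptotically finitely representable in $X$ for $r=jp/d$. Moreover,
$r=p$ or $1\le r\le p-1$.
\end{Theorem}

As before, we may assume that $X=X_d$, with $d\geq1$, and that $X/X_{d-1}$ is
infinite-dimensional. Direct the pairs $\iota=(\Phi,L)$, where
$\Phi\subseteq X^*$ is finite and $L\in\N^+$, in the natural way. From now on,
$\U$ is an ultrafilter refining the order filter. For each $\iota$ we choose
$n_\iota\geq L$ and $x_\iota\in X$ with
\begin{align}\label{seeds}
 |x_\iota|=1,\quad\norm{x_\iota}\le\log n_\iota,\quad
 \varphi(T^{ln_\iota}x_\iota)=0\quad(\varphi\in\Phi,\ 0\le l\le L).
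\end{align}
To do so, take a finite-dimensional subspace of dimension greater than
$(L+1)\,\#\Phi$ on which $|\cdot|$ is a norm. Choose $n_\iota$ so that
$\norm x\le|x|\log n_\iota$ on this subspace, and then solve the linear equations.

Call a vector $y$ in any ultrapower of $X$ \emph{stationary} if $q_y$ is
constant. For such $y$, and for $l\in\N^+$, $a\in\K$ and $\sigma\geq0$, put
\[
 P_l(\sigma;a,y):=\lim_\U q_{a(ln_\iota)^{-\alpha}x_\iota+y}(\sigma ln_\iota).
\]

\begin{Lemma}\label{P}
We have $P_l(\sigma;a,y)=\norm y^p+\sum_{i=1}^dc_{i,l}(a,y)\sigma^i$, and the
following hold.
\begin{enumerate}[(i)]
 \item $P_l(\sigma;a,y)^{1/p}$ is a seminorm in $(a,y)$. Its value is
 $\sigma^\alpha|a|$ at $(a,0)$ and $\norm y$ at $(0,y)$.
 \item $c_{d,l}(a,y)=|a|^p$, and $c_{i,l}=0$ if $i<\alpha$ or $d-\alpha<i<d$.
 Further, $c_{i,kl}(a,y)=k^ic_{i,l}(k^{-\alpha}a,y)$ for $k\in\N^+$.
 \item On the ball $\norm y\le R$, both the supremum norm and the Lipschitz
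 constant of $c_{i,l}(a,\cdot)$ are at most $C_R|a|^{i/\alpha}$, where $C_R$
 depends only on $R$, $d$ and $p$.
 \item $P_l(\sigma;a,y)\geq\norm y^p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By \eqref{seeds}, $q_{x_\iota}(s)=s^d+O((\log n_\iota)^p(1+s)^{d-1})$. So the
polynomials in $\sigma$ which define $P_l$ are bounded at $0,\dots,d$, and they
converge coefficientwise. The limit is unchanged if $\sigma ln_\iota$ is replaced
by its integer part. This gives (i).

By (i), $P_l-\norm y^p=O(\sigma^\alpha)$ as $\sigma\to0$, and
$P_l-|a|^p\sigma^d=O(\sigma^{d-\alpha})$ as $\sigma\to\infty$. This identifies the
constant term and proves the first part of (ii). The second part follows from
$P_{kl}(\sigma;a,y)=P_l(k\sigma;k^{-\alpha}a,y)$.

For $a\neq0$, the polynomial $\sigma\mapsto P_l(|a|^{-1/\alpha}\sigma;a,y)$ has
the coefficients $|a|^{-i/\alpha}c_{i,l}(a,y)$. Its $p$th root is at most
$\sigma^\alpha+\norm y$ and is $1$-Lipschitz in $y$. Interpolation gives (iii).

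For (iv), consider the directional derivative
\[
 \partial(s;z):=\lim_{t\downarrow0}t^{-1}(q_{y+tz}(s)-\norm y^p)
 \qquad(s\in\N,\ z\in X).
\]
It is sublinear in $z$ and polynomial in $s$, and
$|\partial(s;z)|\le p\norm y^{p-1}\norm{T^sz}$. So its degree is at most $\alpha$
and its coefficients are $O(\norm z)$. The continuous sublinear functional
$\lim_ss^{-\alpha}\partial(s;\cdot)$ dominates $\re\varphi$ for some
$\varphi\in X^*$. By convexity, there are $C$ and $\alpha'<\alpha$ with
\[
 q_{y+z}(s)\geq\norm y^p+\partial(s;z)
 \geq\norm y^p+s^\alpha\re\varphi(z)-C\norm zs^{\alpha'}\qquad(s\in\N^+).
\]
Put $z=a(ln_\iota)^{-\alpha}x_\iota$ and $s=\lfloor\sigma ln_\iota\rfloor$, where
$\sigma>0$. By \eqref{seeds}, $\varphi(z)$ is eventually $0$ and the last term
tends to $0$.
\end{proof}

The exponent $r$ will come from the first coefficient which cannot be made small.
Let $Y$ be a finite-dimensional space of stationary vectors in an ultrapower $X'$
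of $X$. A \emph{translate} $Y'$ of $Y$ is its image under an isometry of the form
\[
 y\mapsto y':=(T^{h_\kappa}y)_{\mathcal W}\in(X')_{\mathcal W},
\]
where $h_\kappa\in\N$ and $\mathcal W$ is an ultrafilter. An iterated ultrapower
is an ultrapower with respect to the product ultrafilter. So $Y'$ again consists
of stationary vectors, and a translate of a translate is a translate.

Call $(Y',l)$ \emph{$(j,\varepsilon)$-small} if
\[
 |c_{i,l}(a,y')|\le\varepsilon\qquad
 (1\le i<j,\ |a|\le1,\ y'\in Y',\ \norm{y'}\le1/\varepsilon).
\]
Let $j$ be the largest number in $\{1,\dots,d\}$ such that, for every $Y$ and
every $\varepsilon>0$, some pair $(Y',l)$ is $(j,\varepsilon)$-small. (The number
$1$ has this property.) Put $r:=j/\alpha=jp/d$.

\begin{Lemma}\label{lower}
We have $r=p$ or $1\le r\le p-1$. Further, there are a finite-dimensional space
$Y$ of stationary vectors, a closed ball $B$ about $0$ in $Y$ and a $\delta>0$
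with the following property. For each $\theta>0$ there is an $\varepsilon>0$ such
that every $(j,\varepsilon)$-small pair $(Y',l)$ satisfies
\begin{align}\label{average}
 \int_Bc_{j,l}(a,y')\,dy\geq\delta|a|^r-\theta\qquad(|a|\le1).
\end{align}
Here $dy$ is Lebesgue measure, normalized so that $B$ has measure $1$.
\end{Lemma}
\begin{proof}
If $j=d$, then $r=p$ and we can take $Y=\{0\}$ and $\delta=1$. Let $j<d$. By
maximality, there are $Y$ and $\varepsilon_0>0$ for which no pair $(Y',l)$ is
$(j+1,\varepsilon_0)$-small. In particular, the $j$th coefficients do not all
vanish. So $\alpha\le j\le d-\alpha$, that is, $1\le r\le p-1$. Let $B$ be the
ball of radius $R=1/\varepsilon_0$ in $Y$.

Consider any sequence of $(j,\varepsilon_\nu)$-small pairs $(Y'_\nu,l_\nu)$ with
$\varepsilon_\nu\to0$, and identify each $Y'_\nu$ with $Y$. By Lemma \ref{P}(i)
and the Arzel\`a--Ascoli theorem, the coefficients of $P_{l_\nu}$ converge locally
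uniformly on $\K\times Y$ along a subsequence. Let $P$ be the limit polynomial and
$g(a,y)$ its $j$th coefficient. It suffices to show that
\[
 \bar g(a):=\int_Bg(a,y)\,dy\geq\delta|a|^r\qquad(|a|\le1),
\]
with a $\delta>0$ which does not depend on the sequence.

For $|a|\le1$ we have
$g(a,y)=\lim_{\sigma\downarrow0}\sigma^{-j}(P(\sigma;a,y)-\norm y^p)$. So, on this
range, $g$ is non-negative and convex in $a$. Also $g(0,y)=0$, and
$g(\omega a,\omega y)=g(a,y)$ for $|\omega|=1$. Hence $\bar g(a)$ is a
non-decreasing function of $|a|$.

Fix $k\in\N^+$. By Lemma \ref{P}(ii), the pair $(Y'_\nu,kl_\nu)$ is
$(j,\varepsilon_0)$-small for large $\nu$. It is not $(j+1,\varepsilon_0)$-small.
In the limit we obtain $a_0$ and $y_0\in B$ with
\[
 |a_0|\le k^{-\alpha}\qquad\text{and}\qquad g(a_0,y_0)\geq\varepsilon_0k^{-j}.
\]
The function $g(a_0,\cdot)$ is non-negative and $C_Rk^{-j}$-Lipschitz on $B$.
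Therefore $\bar g(a_0)\geq\delta'k^{-j}$, where $\delta'>0$ depends only on
$\varepsilon_0$, $C_R$ and $\dim Y$. Given $0<|a|\le1$, take
$k=\lceil|a|^{-1/\alpha}\rceil$. Then
$\bar g(a)\geq\bar g(a_0)\geq2^{-j}\delta'|a|^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Take $Y$, $B$ and $\delta$ from Lemma \ref{lower}. Let $R-1$ be the radius of $B$
and put $C:=\max\{1,dC_R\}$. Choose $\rho\in(0,1)$ with
\[
 3C\rho^r\le1\qquad\text{and}\qquad C(3C\rho^r)^{1/p}+C\rho^{1/\alpha}\le\delta/2 .
\]
Fix $K$ and choose $\theta>0$ with $K\theta\le\min\{1,\delta/8\}\rho^r$. Take
$\varepsilon\le\min\{1/R,\theta/d\}$ as in Lemma \ref{lower}.

We construct finite-dimensional spaces $E_{K+1}=Y,E_K,\dots,E_1$ of stationary
vectors, each containing a translate of the one before. Given $E_{k+1}$, choose a
$(j,\varepsilon)$-small pair $(E_{k+1}',l)$, where $l=l_k$. Let $E_k$ be spanned by
\[
 w_k:=\big((ln_\iota)^{-\alpha}T^{ln_\iota}x_\iota\big)_\U
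\]
and the vectors $(T^{ln_\iota}e')_\U$, $e\in E_{k+1}$. We identify each $e$ with
its image in $E_k$. Then $\norm{aw_k+e}^p=P_l(1;a,e')$. For $|a|\le1$ and
$\norm e\le R$, Lemma \ref{P}(iii) therefore gives
\begin{align}\label{step}
 \big|\norm{aw_k+e}^p-\norm e^p-c_{j,l}(a,e')\big|\le C|a|^{r+1/\alpha}+\theta .
\end{align}
Moreover, \eqref{average} holds for the translate of $Y$ contained in $E_{k+1}'$.

Let $\norm a_r=\rho$ and $w=\sum_{k=1}^Ka_kw_k$. By \eqref{step}, Lemma
\ref{P}(iii) and downward induction,
\[
 \Big\Vert\sum_{i\geq k}a_iw_i\Big\Vert^p\le2C\rho^r+K\theta\le3C\rho^r\le1
 \qquad(1\le k\le K).
\]
Now apply \eqref{step} to $e=y+\sum_{i>k}a_iw_i$, where $y\in B$. Replacing $e'$
by $y'$ in $c_{j,l}(a_k,e')$ costs at most $C(3C\rho^r)^{1/p}|a_k|^r$. We
integrate over $B$, use \eqref{average} and sum over $k$. This yields
\[
 pR^{p-1}\norm w\geq\int_B\big(\norm{y+w}^p-\norm y^p\big)\,dy
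 \geq\frac\delta2\rho^r-2K\theta\geq\frac\delta4\rho^r .
\]
By homogeneity, $(w_k)$ is equivalent to the unit vector basis of $\ell_r^K$,
with a constant independent of $K$.

It remains to return to $X$. The $w_k$ lie in an iterated ultrapower. From the
outermost inwards, its indices are $\iota_1,\kappa_1,\dots,\iota_K,\kappa_K$,
followed by the index belonging to $Y$. Here $\kappa_k$ belongs to the translate
$E_{k+1}'$. The vector $w_k$ is represented by
\[
 (l_kn_{\iota_k})^{-\alpha}\,T^{H_k}T^{l_kn_{\iota_k}}x_{\iota_k},
\]
where $H_k\in\N$ depends only on the indices preceding $\iota_k$. The tuples of
indices for which these representatives are equivalent to the basis of
$\ell_r^K$, with twice the above constant, form a member of the product
ultrafilter. Once the preceding indices are fixed, \eqref{seeds} shows that the
$k$th representative lies in any given closed subspace of finite codimension, for
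$\U$-almost all $\iota_k$. So the second player wins by choosing the indices one
after the other.
\end{proof}

\begin{Corollary}
Let $X$ be isomorphic to a subspace of $c_0$. Then, for all $m$ and $p$, every
$(m,p)$-isometry on $X$ is isometric on a closed invariant subspace of finite
codimension.
\end{Corollary}
\begin{proof}
The space $X$ contains no $\ell_r$ with $r<\infty$. Nor is any such $\ell_r$
asymptotically finitely representable in $X$, since the first player can force
the $w_k$ to be almost disjointly supported in $c_0$. Now apply Theorems
\ref{contains}, \ref{two} and \ref{large}.
\end{proof}

\end{document}
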